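\documentclass[12pt]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\FI}{\ensuremath{\mathrm{FI}}}
\newcommand{\FFS}{\ensuremath{\mathrm{FFS}}}
\newcommand{\FFG}{\ensuremath{\mathrm{FFG}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of Finite Presentation for Pseudocharacters}
\author{Claude}
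\date{Autonomous unpublished manuscript}

\begin{abstract}
V.\ Lafforgue's pseudocharacters for a reductive group $H$ involve infinitely many functions and relations. Weidner organized them by means of an $\FFG$-algebra $k[H^\bullet]^{\Ad H}$ and stated that, in characteristic $0$, this object is finitely presented, even as an $\FI$-algebra. His 2018 argument rests on a Noetherian property which is false. We give a short proof of the full statement, with no passage to radicals, using only complete reducibility and Hilbert's finiteness theorems. Separately, we deduce his explicit pseudocharacter theorems for the (general) orthogonal and symplectic groups from the case of $GL_n$ by a parity argument.
\end{abstract}

\maketitle

\section{Introduction}

The theory of pseudocharacters, begun by Wiles \cite{wiles} and Taylor \cite{taylor}, recognizes the traces of representations by the identities they satisfy. Throughout, $k$ is a field of characteristic $0$ and $\Gamma$ is a group. A function $T: \Gamma \to \kb$ is a \emph{$GL_n$-pseudocharacter} if $T(1) = n$ and the identities $T(\gamma_1\gamma_2) = T(\gamma_2\gamma_1)$ and
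\begin{equation}\label{frobenius}
\sum_{\sigma \in \mathfrak{S}_{n+1}} \sgn(\sigma) \prod_{\text{cycles } (a_1 \dots a_t) \text{ of } \sigma} T(\gamma_{a_1} \cdots \gamma_{a_t}) = 0
\end{equation}
hold on $\Gamma$.

\begin{thm}[{\cite[Theorem 1]{taylor}}]\label{taylor_thm}
The trace is a bijection from isomorphism classes of $n$-dimensional semisimple representations of $\Gamma$ over $\kb$ to $GL_n$-pseudocharacters.
\end{thm}

V.\ Lafforgue \cite{lafforgue} extended this to reductive groups $H$, at the price of using all conjugation-invariant functions on all powers of $H$. Weidner \cite{weidner} assembled these functions into one object $k[H^\bullet]^{\Ad H}$. His main theorem, whose terms we recall in Section \ref{algebras}, says that finitely many functions and identities are always enough.

\begin{thm}\label{main}
Let $H$ be a reductive group over $k$, not necessarily connected. Then $k[H^\bullet]^{\Ad H}$ is finitely presented as an $\FI$-algebra, as an $\FFS$-algebra, and as an $\FFG$-algebra.
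\end{thm}

In \cite[\S 2.3]{weidner}, finite generation is deduced from Weyl's polarization theorem. Finiteness of the relations is then deduced from the assertion that all ideals of a finitely generated free $\FI$-algebra are finitely generated \cite[Proposition 2.17]{weidner}. That assertion fails (Example \ref{cycles}), so an argument specific to invariant rings is needed. Our references are to the 2018 preprint. As we recall it, the abstract of the published version \cite{weidner_published} claims finite presentation only up to radical; we have not been able to consult that text.

In Section \ref{general} we prove Theorem \ref{main} with no input beyond what \cite{weidner} uses for finite generation alone. The main observation is that, for a linear action, one lemma bounds the generators and the relations alike. This lemma is a form of Weyl's theorem \cite{weyl}, and we prove it in a few lines. The extra relations for a nonlinear action are read off from the \emph{generators} for a larger linear action. Finally, the group law costs only the substitutions by words of length at most two.

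The closest precedent for our treatment of the linear case is Snowden's note \cite{snowden}, which bounds syzygies of invariants of finite groups by counting rows of Schur functors. We use the same idea for the first syzygies, where neither Schur functors nor homological algebra are needed. Related bounds on relations are due to Derksen \cite{derksen} and Domokos \cite{domokos}.

Section \ref{classical} is independent of the proof of Theorem \ref{main}. It reproves the explicit pseudocharacter theorems for $GO_n$, $O_n$, $GSp_{2n}$ and $Sp_{2n}$ \cite[Theorems 3.9 and 3.13]{weidner}, without Lafforgue's theorem and without computing any invariant ring. We do not revisit the results of \cite{weidner} on $SO_n$ or on element-conjugacy.

\section{General Results on Finite Presentation}\label{general}

Section \ref{algebras} recalls the definitions, Section \ref{proof} proves Theorem \ref{main}, and Section \ref{consequence} gives the consequence for pseudocharacters. We use three classical facts.
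\begin{itemize}
\item A rational representation of a reductive group $G$ is a direct sum of finite-dimensional irreducible ones. In particular, taking $G$-invariants is exact.
\item For a finite-dimensional representation $V$ of $G$, the algebra $k[V]^G$ is finitely generated.
\item A polynomial ring over $k$ in finitely many variables is Noetherian.
\end{itemize}

\subsection{FI-, FFS-, and FFG-algebras}\label{algebras}

The categories $\FI \subset \FFS \subset \FFG$ have the nonempty finite sets as objects. A morphism $I \to J$ assigns a \emph{word} in $J$ to each element of $I$, and morphisms compose by substitution. Here a word is an element of $J$, of the free semigroup on $J$, or of the free group on $J$, respectively. Thus, as in \cite{weidner}, $\FI$ contains all maps of sets, not only injections.

\begin{defn}
Let $\cC$ be one of these categories. A \emph{$\cC$-algebra} $A^\bullet$ is a functor $I \mapsto A^I$ from $\cC$ to commutative $k$-algebras. An \emph{ideal} of $A^\bullet$ is a family of ideals of the $A^I$ that is preserved by all morphisms of $\cC$. The \emph{free} $\cC$-algebra on symbols $x_1, \dots, x_r$ of arities $m_1, \dots, m_r$ sends $I$ to the polynomial ring in the variables $x_i(w_1, \dots, w_{m_i})$, where the $w_j$ are words in $I$. Its quotients are called \emph{finitely generated}, and its quotients by finitely generated ideals are called \emph{finitely presented}.
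\end{defn}

As usual, a finitely presented algebra is finitely presented on every finite generating set. Indeed, one adjoins the new generators, adds relations expressing each set of generators in terms of the other, and eliminates the old generators.

\begin{ex}
If $G$ acts on an affine scheme $X$, then $I \mapsto k[X^I]^G$ is an $\FI$-algebra $k[X^\bullet]^G$, by substitution of arguments. When $H$ acts on itself by conjugation, we may also substitute group words, and we obtain the $\FFG$-algebra $k[H^\bullet]^{\Ad H}$. In the same way, the functions $\Gamma^I \to R$ with values in a commutative $k$-algebra $R$ form an $\FFG$-algebra $\Map(\Gamma^\bullet, R)$.
\end{ex}

\begin{ex}\label{cycles}
In the free $\FI$-algebra on one symbol $x$ of arity $2$, put
\[
c_n = x(1,2)\,x(2,3) \cdots x(n,1) \qquad (n \ge 2).
\]
Every substitution instance of $c_m$ is the monomial of a closed directed walk of length $m$. For $m < n$ no such monomial divides $c_n$. So $c_n$ is not in the ideal generated by $c_2, \dots, c_{n-1}$, and the ideal generated by all the $c_n$ is not finitely generated. This example is standard for ideals stable under permutations; see \cite{draisma}.
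\end{ex}

\subsection{Finite presentation}\label{proof}

We work with functors of a finite-dimensional $k$-vector space $E$, graded by giving $E$ degree $1$. Let
\[
S_d(E) = \Sym(k^d \otimes E) = \Sym(E)^{\otimes d}.
\]
This is the ring of polynomial functions on $\Hom(E, k^d)$, and $u \in \End(E)$ acts on it by $(uf)(v) = f(vu)$.

\begin{lemma}[Weyl's principle]\label{weyl_lemma}
Let $W = F/F'$, where $F' \subset F$ are graded subfunctors of $S_d$. If $W(k^d)$ is finite-dimensional, then there is an integer $D$ such that every $W(E)$ vanishes in degrees above $D$.
\end{lemma}

\begin{proof}
Working one degree at a time, it suffices to show that $W(k^d) = 0$ implies $W(E) = 0$. Choose a $GL(E)$-stable complement $C$ to $F'(E)$ in $F(E)$. By Zariski density, $C$ is stable under $\End(E)$. Given $v: E \to k^d$, choose $s: k^d \to E$ with $vsv = v$. The endomorphism $u = sv$ factors through $k^d$, so it acts as zero on $W(E) \cong C$. Hence $f(v) = f(vu) = (uf)(v) = 0$ for all $f \in C$. As $v$ was arbitrary, $C = 0$.
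\end{proof}

\begin{prop}\label{linear}
Let $V$ be a finite-dimensional representation of a reductive group $G$. Then the $\FI$-algebra $k[V^\bullet]^G$ is finitely presented.
\end{prop}

\begin{proof}
Put $d = \dim V$ and $A(E) = \Sym(V^\vee \otimes E)^G$, so that $A \subset S_d$ and $A(k^I) = k[V^I]^G$. A subscript $+$ denotes the part of positive degree.

\textbf{Generators.} Since $A(k^d)$ is finitely generated, Lemma \ref{weyl_lemma} applies to $A_+/A_+^2$. So there is a $D$ such that every $A(E)$ is generated in degrees at most $D$. Put
\[
L(E) = \bigoplus_{m=1}^D \big((V^\vee)^{\otimes m}\big)^G \otimes E^{\otimes m} \cong \bigoplus_{i=1}^r E^{\otimes m_i}, \qquad P(E) = \Sym(L(E)).
\]
By exactness of invariants, the $m$-th term of the first sum maps onto the degree $m$ part of $A(E)$. We thus get a natural graded surjection $P \to A$. Moreover, $I \mapsto P(k^I)$ is the free $\FI$-algebra on symbols of arities $m_1, \dots, m_r$.

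\textbf{Relations.} Let $K \subset P_+$ be the kernel of $P \to A$. Multiplication maps $L \otimes P$ onto $P_+$ and $L \otimes K$ into $P_+K$. Therefore
\[
L \otimes A \twoheadrightarrow P_+/P_+K \supset K/P_+K.
\]
For $q = \sum m_i$, we can embed $L(E)$ in $\Sym(E)^{\otimes q}$ by giving each summand $E^{\otimes m_i}$ its own $m_i$ tensor factors. Then $L \otimes A \subset S_q \otimes S_d = S_{q+d}$, so $K/P_+K$ is a subquotient of $S_{q+d}$. Its value at $k^{q+d}$ is finite-dimensional, because $P(k^{q+d})$ is Noetherian. By Lemma \ref{weyl_lemma} and induction on the degree, there is an $N$ such that every ideal $K(E)$ is generated in degrees at most $N$.

The ideal $K(k^I)$ is stable under diagonal matrices, so it is spanned by elements that are homogeneous in each index $a \in I$. Such an element of degree at most $N$ involves at most $N$ indices, so it comes from $K(k^n)$ for some $n \le N$. Hence finite generating sets of the ideals $K(k^1), \dots, K(k^N)$ together generate the $\FI$-ideal $I \mapsto K(k^I)$.
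\end{proof}

\begin{prop}\label{affine}
Let a reductive group $G$ act on an affine $k$-scheme $X$ of finite type. Then the $\FI$-algebra $k[X^\bullet]^G$ is finitely presented.
\end{prop}

\begin{proof}
A finite-dimensional subrepresentation generating $k[X]$ embeds $X$ in a representation $V$. A finite-dimensional subrepresentation generating the ideal of $X$ then exhibits $X$ as the zero scheme of an equivariant polynomial map $\phi: V \to U$. Applying $\phi$ to each entry of a tuple, define two morphisms of $\FI$-algebras
\[
\alpha, \beta: k[(V \oplus U)^\bullet] \to k[V^\bullet], \qquad (\alpha f)(v) = f(v, \phi(v)), \quad (\beta f)(v) = f(v, 0).
\]
They agree modulo the ideal of $X^I$. That ideal is spanned by the functions $h(v)\,\ell(\phi(v_a))$ with $h \in k[V^I]$, $\ell \in U^\vee$ and $a \in I$, and such a function is the image of $h(v)\,\ell(u_a)$ under $\alpha - \beta$. So the image of $\alpha - \beta$ is exactly the ideal of $X^I$. Taking invariants gives an exact sequence
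\[
k[(V \oplus U)^I]^G \xrightarrow{\ \alpha - \beta\ } k[V^I]^G \longrightarrow k[X^I]^G \longrightarrow 0.
\]
In other words, $k[X^\bullet]^G$ is obtained from $k[V^\bullet]^G$ by imposing $\alpha f = \beta f$ for all $f$ in $k[(V \oplus U)^\bullet]^G$. Two morphisms of $\FI$-algebras agree once they agree on generators, so it is enough to impose this for generators $f$. Now apply Proposition \ref{linear} to $V$ and to $V \oplus U$.
\end{proof}

\begin{prop}\label{words}
Let $\cC$ be $\FFS$ or $\FFG$. If a $\cC$-algebra $A^\bullet$ is finitely presented as an $\FI$-algebra, then it is finitely presented as a $\cC$-algebra.
\end{prop}

\begin{proof}
Call a morphism of $\cC$ \emph{short} if its words have length at most $2$. Every morphism is a composite of short ones, by induction on the length of its longest word: factor each longer assignment $a \mapsto w'w''$ as $a \mapsto a'a''$ followed by $a' \mapsto w'$, $a'' \mapsto w''$.

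Take a finite $\FI$-presentation of $A^\bullet$, with symbols $x_i$ of arity $m_i$ representing elements $f_i$. For each of the finitely many short morphisms $w: \{1, \dots, m_i\} \to \{1, \dots, 2m_i\}$, choose an element $p_{i,w}$ of the free $\FI$-algebra representing $f_i(w)$. Let $B^\bullet$ be the $\cC$-algebra presented by the same symbols and relations, together with the relations $x_i(w) = p_{i,w}$. We have an $\FI$-morphism $\iota: A^\bullet \to B^\bullet$ and a $\cC$-morphism $\pi: B^\bullet \to A^\bullet$ with $\pi\iota = \mathrm{id}$.

Any $m_i$ words of length at most $2$ use at most $2m_i$ letters. So the image of $\iota$ contains $x_i(w)$ for every short $w$, in any alphabet. This image is therefore stable under short morphisms, hence under all morphisms. It contains the generators, so $\iota$ is surjective and $\pi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
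Apply Proposition \ref{affine} to the conjugation action of $H$ on itself, and then apply Proposition \ref{words}.
\end{proof}

The same proof applies to $k[H^\bullet]^{\Ad H^0}$, which is the algebra Lafforgue uses for disconnected $H$.

\subsection{Finite descriptions of pseudocharacters}\label{consequence}

An \emph{$H$-pseudocharacter} of $\Gamma$ over a commutative $k$-algebra $R$ is an $\FFS$-morphism $k[H^\bullet]^{\Ad H} \to \Map(\Gamma^\bullet, R)$. For connected $H$, Lafforgue's theorem says that evaluating invariants along a homomorphism gives a bijection from conjugacy classes of semisimple homomorphisms $\Gamma \to H(\kb)$ to $H$-pseudocharacters over $\kb$ (\cite[Proposition 11.7]{lafforgue}; see also \cite[Theorem 4.5]{bhkt}).

\begin{cor}
There are integers $m_1, \dots, m_r$ and a finite list of identities, depending only on $H$, such that for all $\Gamma$ and $R$, the $H$-pseudocharacters correspond bijectively to tuples of functions $T_i: \Gamma^{m_i} \to R$ satisfying these identities. Each identity is a polynomial equation in values of the $T_i$ at words in finitely many variables.
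\end{cor}

\begin{proof}
A morphism out of a presented algebra is a choice of images for the generators that satisfies the relations. Use the finite presentation given by Theorem \ref{main}.
\end{proof}

\section{Explicit Pseudocharacters for Orthogonal and Symplectic Groups}\label{classical}

Let $\lambda$ be the similitude character of $GO_n$ or $GSp_{2n}$. In characteristic $0$, a homomorphism into one of the groups considered here is semisimple exactly when the underlying linear representation is. Our plan is to take the linear representation supplied by Theorem \ref{taylor_thm} and put a form on it. The only obstruction is the parity of certain multiplicities, and one substitution in the defining identities detects it.

Working with the simple factors of an algebra with involution goes back to Procesi \cite[\S 15]{procesi}; see also Moakher and Quast \cite{moakher_quast} for the symplectic case. Weidner notes in \cite[Remark 3.10]{weidner} that one can adapt Taylor's proof using \cite[Theorem 15.3]{procesi}. The computation below avoids that theorem.

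\subsection{Definitions and statement}

Given a homomorphism $l: \Gamma \to \kb^\times$, give $\kb[\Gamma]$ the involution $\gamma^* = l(\gamma)\gamma^{-1}$. Functions on $\Gamma$ are extended linearly to $\kb[\Gamma]$.

We recall Procesi's orthogonal identities \cite[\S 8]{procesi}. Let $T$ be a linear form on an algebra with involution, such that $T(ab) = T(ba)$ and $T(a^*) = T(a)$. Take symbols $u_1, v_1, \dots, u_r, v_r$, and put $\bar u_a = v_a$ and $\bar v_a = u_a$. A product of symmetric brackets $(\cdot\,, \cdot)$ that uses each symbol once splits into cycles
\[
(w_{a_1}, \bar w_{a_2})(w_{a_2}, \bar w_{a_3}) \cdots (w_{a_t}, \bar w_{a_1}), \qquad w_a \in \{u_a, v_a\}.
\]
To evaluate it at elements $M_1, \dots, M_r$ of the algebra, replace each cycle by $T(N_{a_1} \cdots N_{a_t})$, where $N_a = M_a$ if $w_a = v_a$ and $N_a = M_a^*$ otherwise. For $0 \le 2j \le r$, let $F_{j,r}(M_1, \dots, M_r)$ be the resulting value of the determinant of brackets with
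\[
\text{rows } u_1, \dots, u_{r-j}, v_1, \dots, v_j \qquad \text{and columns } u_{r-j+1}, \dots, u_r, v_{j+1}, \dots, v_r.
\]
The identity $F_{0,n+1} = 0$ is \eqref{frobenius}. With the usual trace and transpose,
\begin{equation}\label{gram}
F_{j,r} \text{ vanishes on $t \times t$ matrices whenever } t < r.
\end{equation}
Indeed, $F_{j,r}$ is multilinear, and at the matrices $M_a = u_av_a^\top$ it is an $r \times r$ determinant of dot products of vectors in $\kb^t$.

\begin{defn}
Consider a function $T: \Gamma \to \kb$ and a homomorphism $l: \Gamma \to \kb^\times$ with $T(\gamma^*) = T(\gamma)$ for all $\gamma$. The pair $(T, l)$ is
\begin{itemize}
\item a \emph{$GO_n$-pseudocharacter} if $T$ is a $GL_n$-pseudocharacter and all the $F_{j,n+1}$ vanish on $\Gamma^{n+1}$;
\item a \emph{$GSp_{2n}$-pseudocharacter} if $T$ is a $GL_{2n}$-pseudocharacter and the identity \eqref{frobenius} in $n+1$ arguments holds with $T/2$ in place of $T$ and $\gamma_a + \gamma_a^*$ in place of $\gamma_a$.
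\end{itemize}
For $O_n$ and $Sp_{2n}$ we require in addition that $l = 1$.
\end{defn}

\begin{thm}\label{classical_thm}
Let $H$ be $GO_n$, $O_n$, $GSp_{2n}$ or $Sp_{2n}$.
\begin{enumerate}[(i)]
\item The map $\rho \mapsto (T, l) = (\tr \rho, \lambda \circ \rho)$ is a bijection from $H(\kb)$-conjugacy classes of semisimple homomorphisms $\rho: \Gamma \to H(\kb)$ to $H$-pseudocharacters.
\item If $T$ takes values in $k$, then $\rho$ takes values in $H(k')$ for a finite extension $k'/k$.
\item If $\Gamma$ is a topological group and $\kb$ is a topological field, then $\rho$ is continuous if and only if $T$ and $l$ are.
\end{enumerate}
\end{thm}

Our orthogonal definition is that of \cite{weidner}. In the symplectic case, \cite{weidner} imposes instead the list in \cite[Theorem 10.2(a)]{procesi}, which generates all trace identities of $2n \times 2n$ matrices with the symplectic involution. That list holds for representations and implies our identities, so the theorem follows for that definition too.

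\subsection{Invariant forms}

Fix $l$, and put $V' = V^\vee \otimes l$ for a finite-dimensional representation $V$ over $\kb$. Call a bilinear form $b$ on $V$ \emph{invariant} if $b(\gamma v, \gamma w) = l(\gamma)b(v,w)$; such forms are the $\Gamma$-maps $V \to V'$. By Schur's lemma, an irreducible $W \cong W'$ has a nondegenerate invariant form, unique up to scalars. It is symmetric or alternating, and we say accordingly that the form and $W$ have \emph{sign} $+1$ or $-1$. The next lemma is classical.

\begin{lemma}\label{forms}
Let $V \cong V'$ be semisimple and let $\epsilon = \pm 1$. Then $V$ has a nondegenerate invariant form of sign $\epsilon$ if and only if each constituent of sign $-\epsilon$ has even multiplicity. Any two such forms differ by an automorphism of $V$.
\end{lemma}

\begin{proof}
Write $V = \bigoplus_W W \otimes M_W$, so that $\dim M_W = \dim M_{W'}$. By Schur's lemma, such a form amounts to a perfect pairing of $M_W$ with $M_{W'}$ for each unordered pair $W \not\cong W'$, and a nondegenerate form of sign $\epsilon\delta$ on $M_W$ for each $W \cong W'$ of sign $\delta$. Over $\kb$ these data are unique up to changes of basis in the $M_W$. They exist unless an alternating form is required in odd dimension.
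\end{proof}

\subsection{Proof of Theorem \ref{classical_thm}}

\textbf{The map is well defined and injective.} A homomorphism $\rho: \Gamma \to H(\kb)$ with $l = \lambda \circ \rho$ carries $*$ to the adjoint. The orthogonal identities thus follow from \eqref{gram}. If $A$ is self-adjoint for the standard symplectic matrix $\Omega$, then $\det(t - A)$ is the square of the Pfaffian of $\Omega(t - A)$. So there is a diagonal $n \times n$ matrix $D$ with $\frac12 \tr A^i = \tr D^i$ for all $i$. By \eqref{gram} for $D$, the form $\frac12\tr$ satisfies \eqref{frobenius} at $(A, \dots, A)$. The left side of \eqref{frobenius} is symmetric and multilinear, so it vanishes at all tuples of self-adjoint matrices, as required.

Two semisimple homomorphisms with the same $(T,l)$ are isomorphic as linear representations. By Lemma \ref{forms} the isomorphism can be chosen to be an isometry, so they are conjugate in $H(\kb)$.

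\textbf{Reduction to parity.} Given a pseudocharacter $(T,l)$, Theorem \ref{taylor_thm} gives a semisimple representation $(\rho, V)$ with trace $T$. Since $T(\gamma^*) = T(\gamma)$, we have $V \cong V'$. Let $\epsilon$ be the sign of the form defining $H$, and let $W$ be a constituent of sign $-\epsilon$ and multiplicity $m$. By Lemma \ref{forms}, surjectivity follows once we show that $m$ is even.

The algebra $B = \rho(\kb[\Gamma])$ is the product of the endomorphism algebras of the distinct constituents, and $T(ab)$ is a nondegenerate form on it. Hence the kernel of $\kb[\Gamma] \to B$ is the radical of the form $T(ab)$, which is $*$-stable. So $*$ descends to $B$, and by multilinearity the defining identities hold on $B$. On $W$, the element $a^*$ acts as the adjoint of $a$. Thus $*$ preserves the annihilator of $W$, and with it the complementary ideal $\End(W) \subset B$. On this ideal, $*$ is the adjoint and $T = m \tr_W$.

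We will use the elementary formula
\begin{equation}\label{falling}
\sum_{\sigma \in \mathfrak{S}_r} \sgn(\sigma)\, t^{\#\text{cycles of }\sigma} = t(t-1) \cdots (t-r+1).
\end{equation}

\textbf{The symplectic case.} Here the form on $W$ is symmetric. Let $e \in \End(W)$ be the orthogonal projection onto a nonisotropic line, so that $e^2 = e = e^*$ and $T(e) = m$. By \eqref{falling}, the symplectic identity at $(e, \dots, e)$ reads $\frac m2(\frac m2 - 1) \cdots (\frac m2 - n) = 0$. So $m$ is even.

\textbf{The orthogonal case.} Here the form on $W$ is alternating. Choose a basis of a nondegenerate plane in $W$, and let $E_{ab} \in \End(W)$ be its matrix units, extended by zero on the orthogonal complement. In $B$, put $x = 1 - E_{11}$, $y = E_{12}$ and $z = E_{21}$. Since $E_{11}^* = E_{22}$, we have
\[
y^* = -y, \quad z^* = -z, \quad xy = x^*z = 0, \quad T(x^i) = n - m, \quad T((yz)^i) = m \quad (i \ge 1).
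\]
Suppose that $m = 2j - 1$, and put $s = n - m$, so that $2j + s = n + 1$. Evaluate $F_{j,n+1}$ at $j$ copies of $y$, then $s$ copies of $x$, then $j$ copies of $z$. Each bracket joins a row symbol to a column symbol. So in a cycle, $x$ can only be followed by $x$ or $\pm y$, and $x^*$ only by $x^*$ or $\pm z$. As $xy = x^*z = 0$, any cycle that mixes the middle $s$ arguments with the others contributes zero. The determinant therefore splits into two blocks, and \eqref{falling} gives
\[
0 = F_{0,s}(x, \dots, x)\, F_{j,2j}(y, \dots, y, z, \dots, z) = s!\, F_{j,2j}(y, \dots, y, z, \dots, z).
\]

In the last factor each cycle alternates between $\pm y$ and $\pm z$ and contributes $\pm m$. So this factor equals $p(m)$, for a polynomial $p$ that depends only on $j$ and has $p(0) = 0$. The terms with the most cycles, namely $j$, match each row pair $\{u_a, v_a\}$ with a column pair $\{u_b, v_b\}$. They are all equal: permuting the column pairs is an even permutation, while exchanging $u_b$ and $v_b$ changes both the sign of the permutation and the sign of $z$. Hence $p$ has degree exactly $j$.

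The same computation, applied to an invertible skew-symmetric $t \times t$ matrix and its inverse, yields $p(t)$. By \eqref{gram}, the $j$ roots of $p$ are therefore $0, 2, \dots, 2j - 2$. This contradicts $p(2j-1) = 0$. So $m$ is even, and (i) is proved.

\textbf{Rationality and continuity.} Choose $\gamma_1, \dots, \gamma_r \in \Gamma$ whose images form a basis of $B$, and let $b_1, \dots, b_r$ be the dual basis for the trace form. Then
\[
\rho(\gamma) = \sum_{i=1}^r T(\gamma\gamma_i)\, b_i \qquad (\gamma \in \Gamma).
\]
This proves (ii), with $k'$ generated by the entries of the $b_i$. It also shows that $\rho$ is continuous when $T$ is. The converse in (iii) holds because $\tr$ and $\lambda$ are polynomial functions. \qed

\begin{thebibliography}{99}

\bibitem{bhkt} G.\ B\"ockle, M.\ Harris, C.\ Khare, and J.\ A.\ Thorne, \emph{$\hat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math.\ \textbf{223} (2019), 1--111.

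\bibitem{derksen} H.\ Derksen, \emph{Degree bounds for syzygies of invariants}, Adv.\ Math.\ \textbf{185} (2004), 207--214.

\bibitem{domokos} M.\ Domokos, \emph{Syzygies for the vector invariants of the dihedral group}, arXiv:2207.04495.

\bibitem{draisma} J.\ Draisma, \emph{Noetherianity up to symmetry}, in Combinatorial Algebraic Geometry, Lecture Notes in Math.\ \textbf{2108}, Springer, 2014.

\bibitem{lafforgue} V.\ Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J.\ Amer.\ Math.\ Soc.\ \textbf{31} (2018), 719--891.

\bibitem{moakher_quast} M.\ Moakher and J.\ Quast, \emph{Symplectic determinant laws and invariant theory}, arXiv:2310.15822.

\bibitem{procesi} C.\ Procesi, \emph{The invariant theory of $n \times n$ matrices}, Adv.\ Math.\ \textbf{19} (1976), 306--381.

\bibitem{snowden} A.\ Snowden, \emph{A remark on a conjecture of Derksen}, arXiv:1211.3483.

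\bibitem{taylor} R.\ Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math.\ J.\ \textbf{63} (1991), 281--332.

\bibitem{weidner} M.\ Weidner, \emph{Pseudocharacters of classical groups}, arXiv:1809.03644, version of September 2018.

\bibitem{weidner_published} M.\ Weidner, \emph{Pseudocharacters of homomorphisms into classical groups}, Transform.\ Groups \textbf{25} (2020).

\bibitem{weyl} H.\ Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1939.

\bibitem{wiles} A.\ Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent.\ Math.\ \textbf{94} (1988), 529--573.

\end{thebibliography}

\end{document}
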